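\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amsthm,amsmath,amssymb}

\def\C{\mathbb C}
\def\OD{{\mathcal O}}
\def\p{{\mathfrak p}}
\def\eps{\varepsilon}
\def\gam{\gamma}
\def\Hom{{\rm Hom}}
\def\GL{{\rm GL}}
\def\Ind{{\rm Ind}}
\def\ind{{\rm ind}}
\def\St{{\rm St}}
\def\Sp{{\rm Sp}}
\def\val{{\rm val}}
\def\vol{{\rm vol}}
\def\dist{{\rm dist}}
\def\Nrd{{\rm Nrd}}
\def\pf{\noindent{\it Proof : }}
\def\eop{\hfill$\Box$\medskip}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{Trilinear forms for $\GL(2)$ : the case of a division algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Fix a non-archimedean local field $F$, of any characteristic, and a central division algebra $D$ of dimension $d^2$ over $F$. To three irreducible smooth complex representations $V_1$, $V_2$, $V_3$ of $G=\GL_2(D)$ we attach the number
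$$m=\dim \Hom_G(V_1\otimes V_2\otimes V_3,\C).$$
It is zero unless the product of the three central characters is trivial, and we make this assumption throughout. After twisting the $V_i$ by unramified characters whose product is $1$, we may also suppose that each central character is unitary.

Let $G'$ be the multiplicative group of a central division algebra of dimension $4d^2$ over $F$. The Jacquet-Langlands correspondence attaches to each square integrable representation $V$ of $G$ an irreducible representation $V'$ of $G'$. When $V$ is a principal series, that is, an irreducible parabolically induced representation, we put $V'=0$. Let
$$m'=\dim \Hom_{G'}(V'_1\otimes V'_2\otimes V'_3,\C).$$
For $D=F$, uniqueness and dichotomy for trilinear forms can be stated as one formula.

\begin{theo}\label{prasad} (Prasad \cite[Theorems 1.1 and 1.2]{P1})
Suppose that $D=F$ has characteristic zero and that the $V_i$ are infinite dimensional. Then $m+m'=1$.
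\end{theo}

Our purpose is to compute $m$ when $D\neq F$. Uniqueness then fails, so that Gelfand pairs are of no help. Moreover the variety $G\backslash G^3$ is not spherical over an algebraic closure of $F$. The problem therefore lies outside the multiplicity formula of Waldspurger \cite{Wa} and the generalization proposed by Wan \cite{Wan}. Prasad and Raghuram \cite{PR} have constructed Kirillov models for $G$, and Raghuram \cite{R} has used them to study the restriction to $D^\times\times D^\times$, which accounts for the open orbit when two of the $V_i$ are principal series. As far as we know, no formula was available for three square integrable representations.

Two features of $G$ enter the answer. The first is that Whittaker functionals are not unique. Let $N\cong D$ be the group of upper unipotent matrices and let $\psi$ be a non-trivial character of $D$ which factors through the reduced trace. The twisted Jacquet module $W(V)=V_{N,\psi}$ is a finite dimensional representation of $D^\times$, acting through scalar matrices. If $V$ is induced from the representation $\tau\boxtimes\tau'$ of $D^\times\times D^\times$, then $W(V)=\tau\otimes\tau'$. Put
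$$w=\dim\Hom_{D^\times}\bigl(W(V_1)\otimes W(V_2)\otimes W(V_3),\C\bigr).$$

The second is the presence of Speh representations. A reducible representation induced from an irreducible one has two constituents, a square integrable one $\St(\tau)$ and a Speh representation $\Sp(\tau)$, where $\tau$ is an irreducible representation of $D^\times$. Let $r(\tau)$ be the divisor of $d$ such that the transfer of $\tau$ to $\GL_d(F)$ is built from supercuspidal representations of $\GL_{r(\tau)}(F)$. Then $\Sp(\tau)$ is a character if $r(\tau)=1$, and is infinite dimensional otherwise. We put $\Sp(\tau)'=-\St(\tau)'$ and extend the definition of $m'$ by linearity.

We call a triple of infinite dimensional representations {\it exceptional} if, up to order, $V_1=\Sp(\tau_1)$, $V_2=\Sp(\tau_2)$ and
\begin{itemize}
\item either $r(\tau_1)=r(\tau_2)=2$ and $V_3$ is unitarily induced from a unitary representation $\tau_3\boxtimes\tau'_3$,
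\item or $V_3=\Sp(\tau_3)$ and $\bigl(r(\tau_1),r(\tau_2),r(\tau_3)\bigr)$ is one of $(3,3,3)$, $(2,4,4)$, $(2,3,6)$. In this case we put $\tau'_3=\tau_3$.
\end{itemize}
Tempered triples are never exceptional, and there is no exceptional triple when $d$ is prime to $6$. We can now state the main result.

\begin{theo}\label{main}
If the $V_i$ are infinite dimensional and the triple is not exceptional, then
$$m+m'=w.$$
\end{theo}

Both $m'$ and $w$ are multiplicities for groups which are compact modulo their centre. For $D=F$ one has $w=1$ and one recovers Theorem \ref{prasad}. The exceptional triples do have to be set apart, as the next result shows. It also completes the answer for quaternion algebras over $p$-adic fields.

\begin{theo}\label{exc}
Suppose that the triple is exceptional. Let $\mu$ and $\mu'$ be the multiplicities in $\tau_1\otimes\tau_2$ of the contragredients of $\tau_3$ and $\tau'_3$, and put $h=m+m'-w$. Then
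\begin{itemize}
\item $0\leq h\leq\mu\mu'$ ;
\item if $d=2$ and $F$ has characteristic zero, then $h=1$ when $\mu\mu'\neq0$ and $\tau_3\not\cong\tau'_3$, and $h=0$ in all other cases.
\end{itemize}
\end{theo}

In the remaining exceptional cases we have no closed formula for $h$. For every triple, however, Lemma \ref{descent} gives $m$ as the dimension of the cokernel of an explicit map between finite dimensional spaces.

The same lemma locates test vectors. For $D=F$, Gross and Prasad \cite{GP} and Dimitrov and Nyssen \cite{DN} found such vectors among the translates of new vectors, under assumptions on the $V_i$. Since there may now be many linear forms, we look for a subspace which detects all of them. Let $\OD$ be the ring of integers of $D$, let $\p$ be its maximal ideal, and put $K_n=1+M_2(\p^n)$.

\begin{theo}\label{test}
Let $n\geq1$ be such that each $V_i$ has a non-zero vector fixed by $K_n$. Then no non-zero $G$-invariant linear form on $V_1\otimes V_2\otimes V_3$ vanishes on $V_1^{K_n}\otimes V_2^{K_n}\otimes V_3^{K_n}$.
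\end{theo}

In the tempered case all the invariant forms are given by integrals. For strongly tempered spherical varieties, results of this kind are found in \cite[\S 6.4]{SV}.

\begin{theo}\label{coeff}
If the $V_i$ are tempered, then every $G$-invariant linear form on $V_1\otimes V_2\otimes V_3$ is equal to
$$v\longmapsto\int_{G/F^\times}\langle g v,v_0\rangle\,dg$$
for some $v_0\in V_1^{K_n}\otimes V_2^{K_n}\otimes V_3^{K_n}$, with $n$ as in Theorem \ref{test}.
\end{theo}

In the spirit of \cite{P2}, we first compute an Euler characteristic and then show that its term of degree one vanishes. For $D=F$ the corresponding Ext groups were studied by Cai and Fan \cite{CF}. The computation takes place on the tree of $G$. We use the projectors of Schneider and Stuhler \cite{SS} and of Meyer and Solleveld \cite{MS} (see also \cite{BKV}), but we let them act on each factor of the tensor product separately. Next we compare $V$, on compact subgroups, with the representation induced from $W(V)\boxtimes 1$. For $D=F$ a comparison of this kind goes back to Casselman \cite{C} and is used in \cite{P1}. For small compact subgroups of $\GL_n(D)$ it is the subject of \cite{HV}. The lowering of the level in section \ref{down} is related to Howe's argument in \cite{H}. Finally, the term of degree one is controlled by the exact sequence coming from the two orbits of $G$ on $\mathbb P^1(D)\times\mathbb P^1(D)$, which for $D=F$ is that of \cite{P1} and \cite[\S 3.1]{DN}.

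\section{Background on representations of $\GL(2,D)$.}

\subsection{About induced representations.}\label{induced}

Let $\varpi$ be a uniformizer of $D$, let $\val$ be the valuation with $\val(\varpi)=1$, and let $q$ be the cardinality of $\OD/\p$. We choose $\psi$ trivial on $\p$ and non-trivial on $\OD$. Another choice does not change the isomorphism class of $W(V)$. Put
$$t(a,a')=\begin{pmatrix}a&0\\0&a'\end{pmatrix},\quad
u(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\quad
\bar u(b)=\begin{pmatrix}1&0\\b&1\end{pmatrix},\quad
\Pi=\begin{pmatrix}0&1\\ \varpi&0\end{pmatrix},\quad \gam=t(\varpi^{-1},1).$$
Let $Z=F^\times$ be the centre of $G$, let $K=\GL_2(\OD)$, let $M$ be the diagonal subgroup and let $P=MN$. We denote by $\Delta\cong D^\times$ the group of all $t(a,a)$, and by $M^0$ the group of all $t(a,a')$ with $\val(a)=\val(a')$. The modulus character of $P$ is the character $\delta$ which is trivial on $M^0N$ and satisfies $\delta(\gam)=q$.

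Induction $\Ind$, compact induction $\ind$ and Jacquet modules $V_N=V/V(N)$ are {\it not} normalised. For a finite dimensional representation $\sigma$ of $M$, the Bruhat decomposition gives
\begin{equation}\label{Wind}
W(\Ind_P^G\sigma)\cong\sigma_{|\Delta}.
\end{equation}
Indeed, only the open cell contributes, and $\Delta$ commutes with the Weyl element and preserves $\psi$ and the Haar measure of $N$.

For unitary irreducible representations $\tau,\tau'$ of $D^\times$ and a real number $\nu$, put
$$I(\tau,\tau',\nu)=\Ind_P^G\bigl((\tau\boxtimes\tau')\delta^{\frac12+\nu}\bigr).$$
We use the following facts, for which we refer to \cite{T} and, in positive characteristic, to \cite{BHLS}. Every irreducible representation with unitary central character is supercuspidal or embeds in some $I(\tau,\tau',\nu)$. The latter is reducible exactly when $\tau\cong\tau'$ and $\nu=\pm\frac1{2r(\tau)}$. It then has length two, and its irreducible subrepresentation is $\St(\tau)$ if $\nu>0$ and $\Sp(\tau)$ if $\nu<0$. When it is irreducible, it is isomorphic to $I(\tau',\tau,-\nu)$.

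Thus an irreducible $V$ which is not supercuspidal embeds in $I(\tau,\tau',\nu(V))$, where
$$\nu(V)\geq0\ \text{ for a principal series},\qquad \nu(\St(\tau))=\frac1{2r(\tau)},\qquad\nu(\Sp(\tau))=-\frac1{2r(\tau)}.$$
The constituents of $V_N$ are $(\tau\boxtimes\tau')\delta^{\frac12+\nu(V)}$ and, for a principal series only, $(\tau'\boxtimes\tau)\delta^{\frac12-\nu(V)}$.

An infinite dimensional irreducible representation has no non-zero vector fixed by $N$. Indeed, an open subgroup containing $N$ contains an antidiagonal matrix $u(-b^{-1})\bar u(b)u(-b^{-1})$, hence all the $\bar u(b)$, hence the commutator subgroup of $G$.

An element of $G$ or $G'$ is called {\it elliptic} if its reduced characteristic polynomial is separable and irreducible. An elliptic element of $G$ has no fixed point on $P\backslash G$, so that the character of $\Ind_P^G\sigma$ vanishes on the elliptic set. For elliptic $g\in G$ and $g'\in G'$ with the same polynomial, and for every irreducible $V$, one has
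\begin{equation}\label{JL}
\Theta_V(g)=-\Theta_{V'}(g').
\end{equation}
For square integrable $V$ this identity characterises the Jacquet-Langlands correspondence (\cite{DKV}, \cite{B}). In the other cases it follows from our definition of $V'$.

\subsection{Fixed vectors and the tree.}\label{tree}

The vertices of the tree of $G$ are the right $\OD$-lattices in $D^2$ modulo powers of $\varpi$. Each vertex has $q+1$ neighbours. Let $x=x_0$ be the class of $\OD^2$, let $x_j=\gam^jx$, and let $e$ be the edge $\{x_0,x_1\}$. The stabiliser of $x$ is $G_x=\Delta K$. Those of the oriented edge $(x_0,x_1)$ and of the edge $e$ are
$$J=u(\OD)\,M^0\,\bar u(\p)\qquad\text{and}\qquad G_e=J\cup J\Pi .$$
Let $\eps$ be the non-trivial character of $G_e/J$. The group $G$ is generated by $G_x$ and $\Pi$, and is transitive on ordered pairs of vertices at a given distance. One has $G=PG_x=PG_e$, and the groups $P\cap G_x$ and $P\cap G_e$ are both equal to $B=u(\OD)M^0$.

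Fix a level $c\geq1$. For a vertex $y=gx$ put $U_y^c=gK_cg^{-1}$. If $y$ and $y'$ are neighbours, then $U^c_y$ and $U^c_{y'}$ normalise each other and $U_y^{c+1}\subset U^c_{y'}$. We put $U^c_{\{y,y'\}}=U^c_yU^c_{y'}$. In particular
\begin{equation}\label{Ue}
U_e^c=K_c\,u(\p^{c-1})=u(\p^{c-1})\,K_c.
\end{equation}

Let $X=V_1\otimes\cdots\otimes V_k$ be a tensor product of $k\geq 1$ smooth representations of $G$. For a vertex or an edge $y$, denote by $p^c_y$ the tensor product of the $k$ averaging operators over $U_y^c$. Its image is $V_1^{U^c_y}\otimes\cdots\otimes V_k^{U^c_y}$. For an oriented edge $(y,y')$ put
$$s^c_{y,y'}=p^c_y-p^c_{\{y,y'\}}\qquad\text{and}\qquad S^c_{y,y'}(X)=s^c_{y,y'}X.$$
The operator $s^c_{y,y'}$ is a projector. We omit the superscript when it is $c$. For distinct vertices $y$ and $z$, we write $y_z$ for the neighbour of $y$ in the direction of $z$.

\begin{lemma}\label{proj}
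Let $z$ be a vertex.
\begin{itemize}
\item[(i)] If $y\neq z$ and $1\leq c'\leq c+\dist(y,z)-1$, then $s_{y,y_z}\,p_z^{c'}=p_z^{c'}\,s_{y,y_z}=0$.
\item[(ii)] The sum $E=p_z+\sum_{y\neq z}s_{y,y_z}$ has finitely many non-zero terms on each vector of $X$. It does not depend on $z$, it commutes with $G$, and it is the identity on $p_zX$.
\item[(iii)] One has $\ \sum_yp_yX=p_zX\oplus\bigoplus_{y\neq z}S_{y,y_z}(X)$, where $y$ runs over the vertices.
\end{itemize}
\end{lemma}

\pf For (i) we may take $y=x_0$ and $z=x_j$ with $j\geq1$. Then $U_z^{c'}$ contains $u(\p^{c'-j})$, which contains $u(\p^{c-1})$. By (\ref{Ue}) we have $p_e\,p_z^{c'}=p_x\,p_z^{c'}$ and $p_z^{c'}p_e=p_z^{c'}p_x$ on each $V_i$, and therefore on $X$.

Every vector is fixed by some $p_z^{c'}$, so (i) gives the finiteness in (ii). Taking $c'=c$ gives $Ep_z=p_z$. If $z'$ is a neighbour of $z$, the sums attached to $z$ and $z'$ differ by $(p_z+s_{z',z})-(p_{z'}+s_{z,z'})=0$. Hence $E$ is independent of $z$, and so commutes with $G$.

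By (ii), the spaces on the right in (iii) span the left hand side. Consider a relation $\sum_y v_y=0$ between vectors of these spaces, and suppose that $v_y\neq0$ for some $y\neq z$. Choose such a $y$ as far as possible from $z$. Every other vertex $z'$ occurring in the relation satisfies $y_{z'}=y_z$. By (i), applying $s_{y,y_z}$ gives $v_y=0$, a contradiction. \eop

Let $V$ be a representation generated by $V^{K_c}$, and let $y_e$ denote the neighbour of $y$ in the direction of the midpoint of $e$. The lemma gives
\begin{equation}\label{dec}
V=V^{U_x}\oplus\bigoplus_{y\neq x}S_{y,y_x}(V)=V^{U_e}\oplus\bigoplus_{y}S_{y,y_e}(V).
\end{equation}
Applying $p_x^{c+1}$ and $p_e^{c+1}=p_{x_0}^{c+1}p_{x_1}^{c+1}$, and using (i), we obtain
\begin{equation}\label{next}
V^{U_x^{c+1}}=V^{U_x}\oplus\bigoplus_{\dist(x,y)=1}S_{y,x}(V),\qquad
V^{U_e^{c+1}}=V^{U_e}\oplus S_{x_0,x_1}(V)\oplus S_{x_1,x_0}(V).
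\end{equation}
Note that $S_{y,y'}(V)$ is fixed by $U_y$, is stable under $U_{y'}$, and contains no non-zero vector fixed by $U_{y'}$.

\subsection{Fixed vectors as functions on $D^\times$.}\label{kirillov}

In this paragraph $V$ has finite length and has a central character. Put $W=W(V)$ and let $\lambda:V\to W$ be the projection. For $v\in V$ and $z\in D^\times$ put $\kappa_v(z)=\lambda(t(z,1)v)$. Then
\begin{equation}\label{kir}
\kappa_{u(b)v}(z)=\psi(zb)\kappa_v(z)\qquad\text{and}\qquad\kappa_{t(a,a')v}(z)=a'\cdot\kappa_v(a'^{-1}za).
\end{equation}
In particular $\kappa_v(z)=0$ for $z$ large. The map $v\mapsto\kappa_v$ is an isomorphism of $V(N)$ onto $C_c^\infty(D^\times,W)$. This is the basic fact of Kirillov theory (\cite[\S5]{BZ}, \cite{PR}). It holds for any smooth representation of $P$, because the elements $t(z,1)$ act simply transitively on the non-trivial characters of $N$.

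Let $\Sigma_c$ be the set of elements of $D$ of valuation $1-c$. For a subspace $W_0$ of $W$, let $\mathcal S^c(W_0)$ be the space of functions from $\Sigma_c/\p$ to $W_0$. Extending functions by zero, we regard it as a subspace of $V(N)$.

\begin{lemma}\label{shell}
The space $W$ is finite dimensional. For $c$ large enough one has $S^c_{x_0,x_1}(V)=\mathcal S^c(W)$, and the action of $J$ on this space depends only on $c$ and on the representation $W$ of $D^\times$.
\end{lemma}

\pf By (\ref{Ue}), a vector $v$ of $S^c_{x_0,x_1}(V)$ is fixed by $K_c$ and has average zero over $u(\p^{c-1})$. So it lies in $V(N)$, and (\ref{kir}) shows that $\kappa_v$ is supported on $\Sigma_c$ and constant on the sets $z(1+\p^c)=z+\p$. Hence $S^c_{x_0,x_1}(V)\subset\mathcal S^c(W)$.

Let $W_0$ be a finite dimensional subspace of $W$ stable under $D^\times$. For $\xi\in W_0$ let $\phi_{c,\xi}\in\mathcal S^c(W_0)$ be the constant function with value $\xi$. The vectors $\phi_{1,\xi}$ are all fixed by $\bar u(\p^j)$ for some $j$. Therefore
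$$\phi_{c,\xi}=\gam^{1-c}\phi_{1,\xi}$$
is fixed by $\bar u(\p^{j+1-c})$. Take $c\geq j$, and so large that $1+\p^c$ acts trivially on $W_0$. Then $\phi_{c,\xi}$ is fixed by $\bar u(\p)$ and by $K_c$.

The functions $z\mapsto\psi(zb)$, for $b\in\OD$, are all the characters of $\p^{1-c}/\p$. So the vectors $u(b)\phi_{c,\xi}$ span $\mathcal S^c(W_0)$. As $K_c$ is normal in $K$, it follows that $\mathcal S^c(W_0)\subset S^c_{x_0,x_1}(V)$. For $g\in J$ and $b\in\OD$, write $g\,u(b)=u(b')\,t(a,a')\,\bar u(b'')$ with $b'\in\OD$, $t(a,a')\in M^0$ and $b''\in\p$. Then
\begin{equation}\label{univ}
g\,u(b)\phi_{c,\xi}=u(b')\phi_{c,a'\xi},
\end{equation}
and this formula does not involve $V$.

It remains to bound $\dim W_0$. Use (\ref{dec}) at a fixed level $n$ for which $V^{K_n}$ generates $V$. By Lemma \ref{proj} (i), $p_x^c$ kills the summands with $\dist(x,y)>c-n$. Hence $\dim V^{K_c}\leq Aq^c$ for a constant $A$ and all $c\geq n$. Since $\mathcal S^c(W_0)$ has dimension $(q-1)q^{c-1}\dim W_0$, we get $\dim W_0\leq2A$. As $D^\times/F^\times$ is compact, $W$ is the union of the spaces $W_0$. So $W$ is finite dimensional and we may take $W_0=W$. \eop

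Put
$$V^\flat=\Ind_P^G(W\boxtimes1).$$
It has finite length and the same central character as $V$. By (\ref{Wind}), $W(V^\flat)\cong W$. Let $G_b$ be the union of the conjugates of $G_x$ and $G_e$. This is an open set containing the elliptic elements.

\begin{lemma}\label{compare}
On $G_b$, the distribution $\Theta_V-\Theta_{V^\flat}$ is a locally constant class function $\theta_V$, equal to $\Theta_V$ on the elliptic set. For $y\in\{x,e\}$ and $c$ large enough, the restriction of $\theta_V$ to $G_y$ is the character of the virtual representation $V^{U^c_y}-(V^\flat)^{U^c_y}$.
\end{lemma}

\pf The representation $\ind_J^GS_{x_0,x_1}(V)$ is the external direct sum of the spaces $S_{z,z'}(V)$ over all oriented edges. The complement of $V^{U_y}$ in (\ref{dec}) is the part of this sum indexed by a $G_y$-stable set of oriented edges, and this set does not depend on $V$. By Lemma \ref{shell}, the complements for $V$ and for $V^\flat$ are isomorphic representations of $G_y$ when $c$ is large. They cancel in $\Theta_V-\Theta_{V^\flat}$, which gives the description on $G_y$. The rest follows because $\Theta_V-\Theta_{V^\flat}$ is invariant under conjugation and $\Theta_{V^\flat}$ vanishes on the elliptic set. \eop

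\section{Going down to a finite level.}\label{down}

\subsection{A complex with two terms.}

Let $X$ be a smooth representation of $G/Z$. Let $C_0(X)$ be the space of vectors fixed by $G_x$, and $C_1(X)$ the space of vectors on which $G_e$ acts by $\eps$. Averaging over $G_x/Z$ gives a map
$$\partial:C_1(X)\longrightarrow C_0(X).$$
Denote its kernel by $H_1(X)$ and its cokernel by $H_0(X)$.

A $G_x$-invariant linear form on $X$ is the same as a linear form on $C_0(X)$. Since $X^J=X^{G_e}\oplus C_1(X)$, it is invariant under $\Pi$ if, and only if, it vanishes on $C_1(X)$. As $G_x$ and $\Pi$ generate $G$,
\begin{equation}\label{dual}
\Hom_G(X,\C)\ \text{ is the dual of }\ H_0(X).
\end{equation}

\subsection{From level $c+1$ to level $c$.}\label{lower}

Let $X=V_1\otimes V_2\otimes V_3$, where the $V_i$ have finite length and have central characters with product $1$. Let $n\geq1$ be such that $V_i^{K_n}$ generates $V_i$ for each $i$. Put
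$$C_0^c=C_0(X)\cap p^c_xX\qquad\text{and}\qquad C_1^c=C_1(X)\cap p_e^cX.$$
These spaces are finite dimensional, and $\partial$ maps $C_1^c$ to $C_0^c$. The next lemma depends on the fact that there are only three factors.

\begin{lemma}\label{descent}
For every $c\geq n$, the kernel and the cokernel of $\partial:C_1^c\to C_0^c$ map isomorphically onto $H_1(X)$ and $H_0(X)$.
\end{lemma}

\pf The spaces $C_j(X)$ are the increasing unions of the $C_j^c$. So it is enough to prove that $\partial$ induces an isomorphism from $C_1^{c+1}/C_1^c$ onto $C_0^{c+1}/C_0^c$ for every $c\geq n$.

We first check that three distinct neighbours $y_1,y_2,y_3$ of $x$ satisfy
\begin{equation}\label{three}
U_x=(U_x\cap U_{y_2}\cap U_{y_3})\,(U_x\cap U_{y_1}).
\end{equation}
The group $K$ is triply transitive on the neighbours of $x$, so we may take $y_1=\bar u(1)x_1$, $y_2=x_1$ and $y_3=x_{-1}$. The lower left entry of $\bar u(-1)g\bar u(1)$ defines a homomorphism from $U_x$ to $\p^c/\p^{c+1}$ with kernel $U_x\cap U_{y_1}$. For $a\in1+\p^c$, the element $t(a,1)$ lies in $U_x\cap U_{y_2}\cap U_{y_3}$ and has image $1-a$. This proves (\ref{three}).

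By (\ref{next}), $p_x^{c+1}X$ is a direct sum of spaces $Y_1\otimes Y_2\otimes Y_3$, in which $Y_i$ is either $V_i^{U_x}$ or $S_{y,x}(V_i)$ for a neighbour $y$ of $x$. There are three possibilities.
\begin{itemize}
\item Some neighbour $y_1$ occurs exactly once, say in $Y_1$. Choose two other neighbours $y_2\neq y_3$ which include those occurring in $Y_2$ and $Y_3$. The group $U_x\cap U_{y_2}\cap U_{y_3}$ fixes $Y_2$ and $Y_3$, and by (\ref{three}) it fixes no non-zero vector of $Y_1$. Averaging over $G_x/Z$ therefore kills the summand.
\item A neighbour $y$ occurs exactly twice, say in $Y_1$ and $Y_2$. Write $Y_3=V_3^{U_{\{x,y\}}}\oplus S_{x,y}(V_3)$. The first part gives a subspace of $S_{y,x}(X)$. The second gives a subspace killed by averaging over $U_y$, which is contained in $G_x$.
\item A neighbour $y$ occurs three times, or no neighbour occurs. The summand is then contained in $S_{y,x}(X)$ or equal to $p_xX$.
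\end{itemize}
Hence $C_0^{c+1}$ is the space of $G_x$-fixed vectors in $p_xX\oplus\bigoplus_{\dist(x,y)=1}S_{y,x}(X)$. The group $G_x$ permutes the neighbours transitively and $J$ is the stabiliser of $x_1$. So averaging over $G_x/Z$ is an isomorphism
$$S_{x_1,x_0}(X)^J\longrightarrow C_0^{c+1}/C_0^c .$$

In the same way $p_e^{c+1}X$ is a direct sum of spaces $Y_1\otimes Y_2\otimes Y_3$, in which $Y_i$ is $V_i^{U_e}$, $S_{x_0,x_1}(V_i)$ or $S_{x_1,x_0}(V_i)$. If both orientations of $e$ occur, one of them, say $(y,y')$, occurs exactly once, and averaging over $U_{y'}\subset J$ kills the summand. The other summands add up to $p_eX\oplus S_{x_0,x_1}(X)\oplus S_{x_1,x_0}(X)$. Hence $v\mapsto v-\Pi v$ is an isomorphism
$$S_{x_1,x_0}(X)^J\longrightarrow C_1^{c+1}/C_1^c .$$
For such a $v$ one has $\Pi v\in p_xX$. So $\partial(v-\Pi v)$ is congruent modulo $C_0^c$ to the average of $v$, and the lemma follows. \eop

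\subsection{Proof of Theorems \ref{test} and \ref{coeff}.}

By Lemma \ref{descent}, $C_0^n$ maps onto $H_0(X)$. Together with (\ref{dual}) this proves Theorem \ref{test}.

Suppose now that the $V_i$ are tempered. Their matrix coefficients are $O((1+j)q^{-j/2})$, where $j=\dist(x,gx)$. There are $O(q^j)$ vertices at distance $j$ from $x$, so the matrix coefficients of $X$ are integrable on $G/Z$.

Let $\ell$ be an invariant form, and let $E$ be the operator of Lemma \ref{proj} at the level $c=n$. The form $\ell-\ell\circ E$ is invariant and vanishes on $p_xX$. By Theorem \ref{test}, $\ell=\ell\circ E$. For $y\in\{x,e\}$, the operator $p_y$ is an orthogonal projector of finite rank, so there is $v_y\in p_yX$ such that $\ell(p_yv)=\langle v,v_y\rangle$ for all $v$. Then $\ell(p_{gy}v)=\langle g^{-1}v,v_y\rangle$ for $g\in G$. The two sums below thus converge absolutely, and
$$\ell(v)=\ell(Ev)=\sum_{\text{vertices }y}\ell(p_yv)-\sum_{\text{edges }y}\ell(p_yv)
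=\int_{G/Z}\Bigl\langle gv,\ \frac{v_x}{\vol(G_x/Z)}-\frac{v_e}{\vol(G_e/Z)}\Bigr\rangle\,dg .$$
This proves Theorem \ref{coeff}.

\section{Computing the Euler characteristic.}

For $V_1,V_2,V_3$ as in paragraph \ref{lower} and any $c\geq n$, Lemma \ref{descent} allows us to put
\begin{equation}\label{chi}
\chi(V_1,V_2,V_3)=\dim H_0(X)-\dim H_1(X)=\dim C_0^c-\dim C_1^c .
\end{equation}
The number $w$ is defined for such triples as in the introduction.

\subsection{The induced case.}

\begin{lemma}\label{chi-ind}
If one of the $V_i$ is $\Ind_P^G\sigma$ with $\sigma$ a finite dimensional representation of $M$, then $\chi(V_1,V_2,V_3)=w$.
\end{lemma}

\pf Suppose that it is $V_1$, and put $W_i=W(V_i)$. Choose $c\equiv1\pmod d$ so large that Lemma \ref{shell} applies to $V_2$ and $V_3$, that $M\cap K_c$ acts trivially on $\sigma$, and that $1+\p^c$ acts trivially on $W_2$ and $W_3$.

For $y\in\{x,e\}$ we have $G=PG_y$ and $P\cap G_y=B$, so that $V_1^{U_y}=\Ind_{BU_y}^{G_y}\sigma$. The character $\eps$ is trivial on $BU_e$. Frobenius reciprocity gives
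$$\chi(V_1,V_2,V_3)=\dim\bigl(\sigma\otimes V_2^{U_x}\otimes V_3^{U_x}\bigr)^B-\dim\bigl(\sigma\otimes V_2^{U_e}\otimes V_3^{U_e}\bigr)^B .$$
Now $V_i^{U_x}=V_i^{U_e}\oplus\mathcal S^c(W_i)$. The group $u(\p^{c-1})$ fixes the first summand and has no non-zero fixed vector in the second. The two mixed terms therefore contribute nothing, and
$$\chi(V_1,V_2,V_3)=\dim\bigl(\sigma\otimes\mathcal S^c(W_2)\otimes\mathcal S^c(W_3)\bigr)^B .$$

An element of this tensor product is a function of $(z_2,z_3)\in(\Sigma_c/\p)^2$ with values in $\sigma\otimes W_2\otimes W_3$. By (\ref{kir}) it is fixed by $u(\OD)$ exactly when it is supported on $z_2+z_3\in\p$. The group $M^0$ is transitive on this set. Since $d$ divides $c-1$, there is an element $z$ of $F^\times$ in $\Sigma_c$, and the stabiliser of $(z,-z)$ is $\Delta\,(M\cap K_c)$. Evaluation at $(z,-z)$ thus identifies the $B$-fixed vectors with $(\sigma\otimes W_2\otimes W_3)^\Delta$. By (\ref{Wind}) this space has dimension $w$. \eop

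\subsection{From $G$ to $G'$.}

\begin{lemma}\label{euler}
For irreducible $V_1$, $V_2$, $V_3$ one has $\ m+m'=w+\dim H_1(X)$.
\end{lemma}

\pf Form the alternating sum of the eight values of $\chi$ obtained on replacing some of the $V_i$ by $V_i^\flat$. Since $W(V_i^\flat)\cong W(V_i)$, Lemma \ref{chi-ind} shows that seven of these values are equal to $w$. The alternating sum is therefore $\chi(V_1,V_2,V_3)-w$. It can also be computed from (\ref{chi}) with $c$ large, by means of Lemma \ref{compare}. We find
\begin{equation}\label{int}
\chi(V_1,V_2,V_3)-w=\int_{G/Z}f\,\theta_{V_1}\theta_{V_2}\theta_{V_3}\,dg,\qquad\text{where}\quad
f=\frac{1_{G_x}}{\vol(G_x/Z)}-\frac{\eps\,1_{G_e}}{\vol(G_e/Z)}.
\end{equation}

The function $f$ is the Euler-Poincar\'e function of Kottwitz \cite{K}. We recall its orbital integrals, which converge absolutely at every $g$ with separable reduced characteristic polynomial.

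If $g$ is elliptic, its fixed points form a non-empty finite subtree or reduce to the midpoint of an edge. The integral $\int_{G/Z}f(g_1^{-1}gg_1)\,dg_1$ is the Euler characteristic of this set, namely $1$.

If $g$ is not elliptic, we may conjugate it into $M$. Let $\Lambda$ be the group generated by $t(\varpi_F,1)$, for a uniformizer $\varpi_F$ of $F$. It acts freely on the tree, and $\Lambda Z$ is cocompact in the centraliser of $g$. The fixed points of $g$ form a subtree, possibly empty, and $\int_{\Lambda Z\backslash G}f(g_1^{-1}gg_1)\,dg_1$ is the Euler characteristic of its quotient by $\Lambda$. This quotient is empty or is a finite connected graph with infinite cyclic fundamental group. So the integral is $0$.

The elliptic maximal tori of $G$, like the maximal tori of $G'$, are up to conjugacy the groups $L^\times$, where $L$ runs over the isomorphism classes of separable extensions of $F$ of degree $2d$. Their Weyl groups ${\rm Aut}(L/F)$ and the Weyl discriminant $\mathcal D$ are the same in $G$ and in $G'$. Give $L^\times/Z$ and $G'/Z$ total mass one. By the Weyl integration formula for both groups, Lemma \ref{compare} and (\ref{JL}), the integral in (\ref{int}) equals
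$$\sum_L\frac1{|{\rm Aut}(L/F)|}\int_{L^\times/Z}|\mathcal D|\,\Theta_{V_1}\Theta_{V_2}\Theta_{V_3}
=-\int_{G'/Z}\Theta_{V'_1}\Theta_{V'_2}\Theta_{V'_3}=-m'.$$
Finally $\chi(V_1,V_2,V_3)=m-\dim H_1(X)$ by (\ref{dual}). \eop

\section{Using the two orbits on $\mathbb P^1(D)\times\mathbb P^1(D)$.}

It remains to study $H_1(X)$. By its definition, the functor $H_1$ is left exact. For a representation $Y$ of $M$, we write $Y^\delta$ for the subspace on which $M$ acts by $\delta$.

\subsection{From $H_1$ to Jacquet modules.}

\begin{lemma}\label{H1}
Let $Y$ be a smooth representation of $G$, $P$ or $M$ respectively, on which $Z$ acts trivially. There are injections
$$H_1(Y)\hookrightarrow(Y_N)^\delta,\qquad H_1(\Ind_P^GY)\hookrightarrow(Y_N)^\delta,\qquad H_1(\ind_M^GY)\hookrightarrow Y^M.$$
\end{lemma}

\pf Put $w_0=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The cosets in $G_x/J$ are represented by $1$ and the $u(b)w_0$ with $b\in\OD/\p$, and $w_0\Pi=\gam^{-1}$. A vector $v$ of $H_1(Y)$ is therefore fixed by $B$ and satisfies
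\begin{equation}\label{U}
v=\sum_{b\in\OD/\p}u(b)\gam^{-1}v.
\end{equation}
Iterating gives $v=\gam^{-j}\sum_{b\in\p^{-j}/\OD}u(b)v$ for all $j\geq1$. If $v\in Y(N)$, the right hand side is zero for large $j$, so $v=0$. By (\ref{U}), $\gam$ acts by $q$ on the image of $v$ in $Y_N$. This gives the first injection.

If $f\in H_1(\Ind_P^GY)$, then $f$ is determined by $v=f(1)$ because $G=PG_e$. The vector $v\in Y$ is fixed by $B$ and satisfies (\ref{U}), since $f$ does. The same argument gives the second injection.

An element $f$ of $H_1(\ind_M^GY)$ is an $M$-equivariant function from the set $G/J$ of oriented edges to $Y$. It changes sign with the orientation, its values on the edges leaving any vertex add up to zero, and its support lies within a bounded distance of the line $(x_j)_{j\in\mathbb Z}$. Suppose that the support contains an edge off this line, and take one as far from it as possible. No other edge of the support leaves its outer vertex, which is impossible. So $f$ is supported on the line, and then $f(x_j,x_{j+1})$ does not depend on $j$. This common value determines $f$. It is fixed by $M$, since $M$ acts on the line by translations. \eop

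\begin{lemma}\label{eigen}
Let $Y_1,\dots,Y_k$ be smooth representations of $P$. The kernel of
$$(Y_1\otimes\cdots\otimes Y_k)_N\longrightarrow(Y_1)_N\otimes\cdots\otimes(Y_k)_N$$
contains no eigenvector of $\gam$.
\end{lemma}

\pf As the Jacquet functor is exact, the kernel has a finite filtration with quotients of the form $(Y_i(N)\otimes Y)_N$, where $Y$ is a smooth representation of $P$. The space $Y_i(N)=C_c^\infty(D^\times,W(Y_i))$ is the direct sum, over $j\in\mathbb Z$, of the spaces of functions supported on $\val(z)=j$. By (\ref{kir}), $N$ preserves this grading and $\gam$ shifts it by one. So $\gam$ has no eigenvector in any of the quotients. \eop

\subsection{From the open orbit to the closed orbit.}

Let the $V_i$ be irreducible and infinite dimensional. If one of them is supercuspidal, Lemmas \ref{H1} and \ref{eigen} give $H_1(X)=0$. Suppose that none is. Put $\nu_i=\nu(V_i)$ and embed $V_i$ in $\Ind_P^G\sigma_i$, where $\sigma_i=(\tau_i\boxtimes\tau'_i)\delta^{\frac12+\nu_i}$ as in paragraph \ref{induced}.

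\begin{lemma}\label{closed}
For $\{i,j,k\}=\{1,2,3\}$, the space $H_1(X)$ embeds in $\bigl((V_i)_N\otimes\sigma_j\otimes\sigma_k\bigr)^\delta$.
\end{lemma}

\pf On $P\backslash G\times P\backslash G$, the group $G$ has a closed orbit $P\backslash G$ and an open orbit $M\backslash G$. Restricting functions to the closed orbit, and tensoring with $V_i$, we get an exact sequence
$$0\to\ind_M^G(V_i\otimes\rho)\to V_i\otimes\Ind_P^G\sigma_j\otimes\Ind_P^G\sigma_k\to\Ind_P^G(V_i\otimes\sigma_j\otimes\sigma_k)\to0,$$
where $\rho$ is the tensor product of $\sigma_j$ with the conjugate of $\sigma_k$ by $w_0$. The middle term contains $X$.

A non-zero $M$-fixed vector of $V_i\otimes\rho$ would give a non-zero finite dimensional subspace of $V_i$ stable under $M$. This subspace would be fixed by an open subgroup of $N$ and by its conjugates under $\gam$, hence by $N$. That is impossible by paragraph \ref{induced}. By Lemma \ref{H1}, $H_1$ vanishes on the first term of the sequence. So $H_1(X)$ embeds in $H_1$ of the third term, to which we apply Lemma \ref{H1} again. \eop

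\subsection{Proof of Theorems \ref{main} and \ref{exc}.}

By Lemma \ref{euler} we have $m+m'-w=\dim H_1(X)$.

\subsubsection{The case of a triple which is not exceptional.}

Suppose that $H_1(X)\neq0$, so that no $V_i$ is supercuspidal. Compare the absolute values of the eigenvalues of $\gam$ in Lemma \ref{closed}. For each $i$ we find that either
\begin{equation}\label{sum}
\nu_1+\nu_2+\nu_3=-\tfrac12,
\end{equation}
or $V_i$ is a principal series and $\nu_i=\frac12+\nu_j+\nu_k$. If (\ref{sum}) fails, then all three representations are principal series, so the $\nu_i$ are non-negative and each is strictly larger than the other two. This is absurd. Hence (\ref{sum}) holds.

Now $\nu_i\geq0$ unless $V_i=\Sp(\tau_i)$. In that case $\nu_i=-\frac1{2r(\tau_i)}\geq-\frac14$, because $V_i$ is infinite dimensional. So at least two of the $V_i$ are Speh representations. If exactly two are, both have $r=2$ and the third representation has $\nu=0$. If all three are, then $\sum_i1/r(\tau_i)=1$, and the solutions of this equation are $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$. In both cases the triple is exceptional. This proves Theorem \ref{main}.

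\subsubsection{The case of an exceptional triple.}

Here $(V_1)_N=\sigma_1$, and by (\ref{sum})
$$\sigma_1\otimes\sigma_2\otimes\sigma_3=\bigl((\tau_1\otimes\tau_2\otimes\tau_3)\boxtimes(\tau_1\otimes\tau_2\otimes\tau'_3)\bigr)\delta .$$
Lemma \ref{closed} with $i=1$ gives $0\leq h=\dim H_1(X)\leq\mu\mu'$.

\subsubsection{The case of a quaternion algebra.}

Let $d=2$ and let $F$ have characteristic zero. In an exceptional triple $V_3$ is a principal series, so that $m'=0$ and $h=m-w$. For an irreducible representation $\tau$ of $D^\times$ with central character $\omega_\tau$, put $\chi_\tau=\omega_\tau\circ\Nrd$. We use three known facts.
\begin{itemize}
\item One has $\tau\cong\widetilde\tau\otimes\chi_\tau$, because each $a\in D^\times$ is conjugate to $\Nrd(a)a^{-1}$.
\item The representation $\tau_1\otimes\tau_2$ is multiplicity free (Theorem \ref{prasad}).
\item If $\dim\tau>1$, then $W(\Sp(\tau))$ is the character $\chi_\tau$ (Gan and Takeda \cite[\S8]{GT}).
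\end{itemize}
In particular $h\leq\mu\mu'\leq1$, and we may assume that $\mu=\mu'=1$. Then $\chi_{\tau_1}\chi_{\tau_2}\chi_{\tau_3}=1$, whence
$$w=\dim\Hom_{D^\times}(\widetilde\tau_3\otimes\tau'_3,\C).$$

Suppose first that $\tau_3\not\cong\tau'_3$, so that $w=0$. The product of functions gives a $G$-equivariant map
$$V_1\otimes V_2\longrightarrow\Ind_P^G(\sigma_1\otimes\sigma_2)\longrightarrow I(\widetilde\tau_3,\widetilde\tau'_3,0)=\widetilde V_3 .$$
It is not zero, since evaluation at $1$ maps $V_i$ onto $\sigma_i$. Hence $m\geq1$ and $h=1$.

Suppose next that $\tau_3\cong\tau'_3$. We need the behaviour near $0$ of the functions $\kappa_v$, for $v\in V_i$ and $i\in\{1,2\}$ (compare \cite{PR}). Choose a linear section $\iota$ of the projection $v\mapsto\bar v$ from $V_i$ to $(V_i)_N=\sigma_i$, and put
$$\beta_z(\xi)=\kappa_{\iota(t(z,1)^{-1}\xi)}(z)\qquad(\xi\in\sigma_i).$$
The vectors $t(a,1)\iota(\xi)-\iota(t(a,1)\xi)$, for $\xi\in\sigma_i$ and $a\in\OD^\times\cup\{\varpi\}$, span a finite dimensional subspace of $V_i(N)$. So $\beta_{za}=\beta_z$ for all these $a$ when $z$ is near $0$. Thus there is a unique linear map $\beta_i:\sigma_i\to W(V_i)$ such that, for each $v\in V_i$,
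\begin{equation}\label{germ}
\kappa_v(z)=\beta_i(t(z,1)\bar v)\qquad\text{for $z$ near $0$}.
\end{equation}
It commutes with $\Delta$ by (\ref{kir}). Suppose that $\beta_i=0$. Then each $v$ is congruent modulo $V_i(N)$ to a vector $v'$ with $\kappa_{v'}=0$. The vectors $u(b)v'-v'$ lie in $V_i(N)$ and are killed by $\kappa$, so $v'$ is fixed by $N$, and therefore $v'=0$. This contradicts $(V_i)_N\neq0$. Hence $\beta_i$ is a non-degenerate bilinear form on $\tau_i$ which transforms under $D^\times$ by $\chi_{\tau_i}$.

It follows that $\beta_1\otimes\beta_2$ is a non-degenerate bilinear form on $\tau_1\otimes\tau_2$ which transforms by $\chi_{\tau_1}\chi_{\tau_2}$. Every constituent $\tau$ of $\tau_1\otimes\tau_2$ occurs once and satisfies $\tau\cong\widetilde\tau\otimes\chi_{\tau_1}\chi_{\tau_2}$. Distinct constituents are therefore orthogonal, and $\beta_1\otimes\beta_2$ is non-zero on the constituent $\widetilde\tau_3$.

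Assume now that $H_1(X)\neq0$, and write $X=\Ind_P^G(V_1\otimes V_2\otimes\sigma_3)$. The proof of Lemma \ref{H1} gives a non-zero vector $v\in V_1\otimes V_2\otimes\sigma_3$ satisfying (\ref{U}), and by Lemma \ref{eigen} its image $\bar v$ spans the line $(\sigma_1\otimes\sigma_2\otimes\sigma_3)^\delta$. Thus $\bar v$ is a non-zero multiple of $\eta\boxtimes\eta$, where $\eta$ spans the invariants of $\tau_1\otimes\tau_2\otimes\tau_3$. The previous paragraph says that
$$(\beta_1\otimes\beta_2\otimes1)(\bar v)\neq0.$$
Let $\lambda_i:V_i\to W(V_i)$ be the projections, and consider the function with values in $\sigma_3$ given by
$$\varphi(z)=\bigl(\lambda_1t(z,1)\otimes\lambda_2t(-z,1)\otimes1\bigr)(v).$$
For $z\in F^\times$, the elements $t(\pm z,1)$ act on $\sigma_1$ and $\sigma_2$ by scalars. So (\ref{germ}) shows that $\varphi(z)\neq0$ for $z\in F^\times$ near $0$. On the other hand, (\ref{kir}) and (\ref{U}) give
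$$\varphi(z)=q\,\sigma_3(\gam^{-1})\,\varphi(z\varpi)\qquad(z\in D^\times).$$
Since $\varphi$ vanishes for large $z$, it vanishes everywhere. This contradiction shows that $h=0$, and Theorem \ref{exc} is proved.

\end{document}
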